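\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{question}[proposition]{Question}

\def\BN{\mathbb N}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BR{\mathbb R}
\def\BC{\mathbb C}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\ga{\gamma}
\def\ve{\varepsilon}
\def\UT{\mathrm{UT}}
\def\rk{\operatorname{rk}}

\begin{document}

\title{Groups with holonomic cogrowth series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cogrowth series of a group counts the words in a finite symmetric
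generating multiset that represent the identity. Kontsevich asked whether this
series is holonomic. The answer is known to be yes, for every choice of
generators, when the group is virtually the product of a free group and a free
abelian group. We prove the converse for amenable groups, Artin groups, knot
groups and mapping class groups. In particular, a finitely generated amenable
group is virtually abelian if and only if all of its finite symmetric
generating sets have holonomic cogrowth series. We also show that the standard
generators of the nonabelian unitriangular and free nilpotent groups have
non-holonomic cogrowth series. The proofs use the theory of $G$-functions to
restrict the spectral measure near zero, in a way that is inherited by
subgroups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec.intro}

\subsection{History}
\label{sub.history}

Closed walks in Cayley graphs have been studied since Kesten showed that their
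growth rate detects amenability \cite{Ke}. Their generating function is the
cogrowth series. Kontsevich asked whether the cogrowth series of a linear group
is always holonomic (i.e., $D$-finite); see \cite[Sec.1.2]{PS} for the history
of the question. Garrabrant and Pak found the first counterexamples \cite{GP}.
This leaves the problem of deciding for which groups the answer is positive.

Bishop proved that it is positive for every group that contains
$F_m\times\BZ^n$ with finite index, where $F_m$ is the free group of rank $m$
\cite{Bi}; see also \cite{AER} for recent explicit examples. In the other
direction, Bell and Mishna proved that an amenable group that is not virtually
nilpotent has no holonomic cogrowth series, and they asked what happens for
virtually nilpotent groups \cite{BM}. For these groups, the leading asymptotics
of the number of closed walks are compatible with holonomicity. Pak and Soukup
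obtained an undecidability result for unitriangular groups of very large size
\cite{PS}. Bodart then gave one virtually nilpotent group with a non-holonomic
cogrowth series. He raised the problem of finding an argument for the
Heisenberg group that would pass to all groups that contain it, and thus to all
virtually nilpotent groups that are not virtually abelian \cite[Sec.4.2]{Bo}.

We give such an argument, which decides Kontsevich's question for every
amenable group. We also find a second obstruction, which decides it for several
classes of non-amenable groups.

Our starting point is the method of Garoufalidis and van der Veen \cite{GV}.
They expand a quantum spin network at a fixed root of unity, and show that the
resulting sequences are integral, exponentially bounded and holonomic. The
generating series are then $G$-functions, which forces asymptotics of Nilsson
type. We use this implication in the contrapositive. A cogrowth sequence is
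always integral and exponentially bounded, so a single singularity that is not
of Nilsson type rules out holonomicity. For nilpotent groups, we find such a
singularity by an expansion at the root of unity $q=-1$.

\subsection{Cogrowth series}
\label{sub.cogrowth}

Let $\Ga$ be a finitely generated group, and let $\BN=\{0,1,2,\dots\}$. The
group ring $\BC[\Ga]$ has an involution with $g^*=g^{-1}$ for $g\in\Ga$, and a
trace $\tau$ that extracts the coefficient of the identity. A \emph{generating
multiset} is an element $\mu\in\BN[\Ga]$ with $\mu^*=\mu$ whose support
generates $\Ga$. It is a \emph{generating set} if its coefficients are $0$ or
$1$. Thus generating sets and multisets are always finite and symmetric.

\begin{definition}
\label{def.cogrowth}
The \emph{cogrowth series} of a generating multiset $\mu$ is
\[
C_\mu(z)=\sum_{n=0}^\infty \tau(\mu^n)z^n\in\BZ[[z]].
\]
It is \emph{holonomic} if it satisfies a nonzero linear differential equation
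with polynomial coefficients. We say that $\Ga$ has \emph{holonomic cogrowth}
if $C_\mu$ is holonomic for every generating multiset $\mu$.
\end{definition}

Since $C_{\mu+k}(z)=(1-kz)^{-1}C_\mu(z/(1-kz))$, the multiplicity of the
identity in $\mu$ plays no role.

A self-adjoint element $T\in\BC[\Ga]$ has a \emph{spectral measure} $\nu_T$,
which is the compactly supported probability measure on $\BR$ with moments
$\tau(T^n)$. We will study the function
\begin{equation}
\label{eq.N}
N_T(E)=\nu_T\bigl(\{\lambda\in\BR : 0<|\lambda|\le E\}\bigr)
\end{equation}
as $E\to0^+$. The moments, and hence $N_T$, do not change when $\Ga$ is
replaced by a larger group.

\subsection{Functions of Nilsson type and $G$-functions}
\label{sub.prelim}

A holonomic power series with integer coefficients and positive radius of
convergence is a \emph{$G$-function}; see \cite[Sec.1.4]{GV} for the general
definition. The asymptotic expansions of \cite{Ga,GV} rest on the following
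theorem of Chudnovsky--Chudnovsky, Katz and Andr\'e.

\begin{theorem}
\label{thm.G}
\cite[Sec.3]{An}
The differential equation of minimal order of a $G$-function has at worst a
regular singularity, with rational exponents, at every point of
$\mathbb P^1(\BC)$. Thus, in a local coordinate $t$ at any point, every
solution is a finite sum of terms $t^\alpha(\log t)^\beta h(t)$, where
$\alpha\in\BQ$, $\beta\in\BN$ and $h$ is holomorphic at $0$.
\end{theorem}

We need a coarse version of this local form. Write $f\asymp g$ if $f/g$ lies
between two positive constants.

\begin{definition}
\label{def.nilsson}
A function $N(E)\ge0$ is of \emph{Nilsson type} if, for small $E>0$, either
$N(E)$ vanishes identically or
\begin{equation}
\label{eq.nilsson}
N(E)\asymp E^\alpha|\log E|^\beta
\qquad\text{with}\quad \alpha\in\BQ,\quad\alpha>0,\quad\beta\in\BN.
\end{equation}
\end{definition}

\subsection{Statement of our results}
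\label{sub.results}

\begin{theorem}
\label{thm.main}
Let $\Ga$ be a finitely generated group which is amenable, or an Artin group,
or the group of a knot in $S^3$, or the mapping class group of a closed
oriented surface with finitely many punctures. Then $\Ga$ has holonomic
cogrowth if and only if it has a subgroup of finite index isomorphic to
$F_m\times\BZ^n$ for some $m,n\ge0$.
\end{theorem}

In the amenable case, multiplicities are not needed.

\begin{theorem}
\label{thm.amenable}
A finitely generated amenable group is virtually abelian if and only if the
cogrowth series of each of its generating sets is holonomic.
\end{theorem}

The non-amenable cases of Theorem \ref{thm.main} follow from a list of
forbidden subgroups, which applies to arbitrary finitely generated groups. Let
$H=\UT(3,\BZ)$ denote the Heisenberg group, with its standard generators
$x=I+E_{12}$ and $y=I+E_{23}$.

\begin{theorem}
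\label{thm.forbidden}
A finitely generated group with holonomic cogrowth contains none of the
following:
\begin{itemize}
\item[(a)] the Heisenberg group,
\item[(b)] a finitely generated amenable group that is not virtually nilpotent
and has a nontrivial finite quotient,
\item[(c)] $\BZ^2*\BZ$ or $F_2\times F_2$,
\item[(d)] an acylindrically hyperbolic group that contains $\BZ^2$.
\end{itemize}
\end{theorem}

Theorems \ref{thm.amenable} and \ref{thm.forbidden} are deduced from the next
four theorems. The first is the restriction imposed by $G$-functions.

\begin{theorem}
\label{thm.nilsson}
{\rm (a)} If $C_\mu$ is holonomic, then $N_\mu$ is of Nilsson type.
\newline
{\rm (b)} If $\Ga$ has holonomic cogrowth, then $N_Q$ is of Nilsson type for
every $Q=\xi_1^*\xi_1+\dots+\xi_k^*\xi_k$ with $\xi_i\in\BN[\Ga]$.
\end{theorem}

In part (b), $Q$ may be supported in any subgroup of $\Ga$. The other three
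theorems violate \eqref{eq.nilsson} in three different ways, which correspond
to $\alpha=0$, to $\alpha=\infty$ and to $\beta=1/2$. Below, $x_j$ and $y_j$
denote the standard generators of the $j$-th factor of $H^r$.

\begin{theorem}
\label{thm.zero}
Let $\Ga$ be a nilpotent group generated by $s_1,\dots,s_k$, and let
$\mu=\sum_i(s_i+s_i^{-1})$. Suppose that for some $r\ge1$ a homomorphism
$\Ga\to H^r$ maps $\{s_1,\dots,s_k\}$ onto $\{x_1,y_1,\dots,x_r,y_r\}$. Then
for every $\alpha>0$ we have $N_\mu(E)\ge E^\alpha$ for all small $E>0$.
\end{theorem}

\begin{theorem}
\label{thm.infinite}
Let $\La$ be a group as in Theorem \ref{thm.forbidden}(b). There exists
$\xi\in\BN[\La]$ such that $N_{\xi^*\xi}(E)>0$ for all $E>0$, and
$N_{\xi^*\xi}(E)=O(E^\alpha)$ for every $\alpha>0$.
\end{theorem}

\begin{theorem}
\label{thm.half}
Let $A=\langle a,b\rangle\cong\BZ^2$ be a subgroup of $\Ga$, and suppose that
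$w\in\Ga$ satisfies
\begin{equation}
\label{eq.indep}
g\,w^k g'w^l\ne1\qquad\text{for all $g,g'\in A\setminus\{1\}$ and all
$(k,l)\in\BZ^2\setminus\{(0,0)\}$.}
\end{equation}
Then $Q=(1+w^{-1})(4+a+a^{-1}+b+b^{-1})(1+w)$ satisfies
\begin{equation}
\label{eq.half}
N_Q(E)\sim\left(\frac{E\,|\log E|}{8\pi^3}\right)^{1/2}
\qquad\text{as $E\to0^+$.}
\end{equation}
\end{theorem}

Theorem \ref{thm.zero} applies to the usual generators of the classical
nilpotent groups, of every nilpotency class.

\begin{corollary}
\label{cor.standard}
The cogrowth series is not holonomic for the following groups and generators,
taken together with their inverses:
\begin{itemize}
\item[(a)] a two-generator nilpotent group that is not virtually abelian, with
any generating pair,
\item[(b)] a free nilpotent group of rank and class at least $2$, with a free
basis,
\item[(c)] $\UT(m,\BZ)$ for $m\ge3$, with the generators $I+E_{i,i+1}$,
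\item[(d)] the Heisenberg group of dimension $2m+1$ for $m\ge1$, with its $2m$
standard generators.
\end{itemize}
\end{corollary}

\begin{remark}
\label{rem.quantifier}
Holonomicity of a single cogrowth series depends on the generators, which is
why Definition \ref{def.cogrowth} quantifies over all of them. The group
$F_2\times F_2$ shows this; see Section \ref{sub.ex.free}. The earlier
counterexamples in products of free groups \cite{GP} use generators that are
not symmetric.
\end{remark}

\begin{remark}
\label{rem.limits}
For a general virtually nilpotent group that is not virtually abelian, we prove
that \emph{some} generating set has a non-holonomic cogrowth series. We do not
prove that every generating set does. For non-amenable groups, our construction
uses multiplicities.
\end{remark}

\subsection{Acknowledgment}
\label{sub.ack}

Besides \cite{GV}, the proofs draw on the following earlier ideas.
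$G$-functions were applied to cogrowth in \cite{GP,BM}, at the top of the
spectrum, and Theorem \ref{thm.infinite} adapts the argument of \cite{BM} so
that it passes to larger groups. Sauer deduced the rationality of spectral
exponents over free groups from algebraicity \cite{Sa}. The comparison of
spectra near zero is that of Gromov and Shubin \cite{GS}. Concentration of
spectral measures as in Theorem \ref{thm.zero} was found by Kotowski and
Vir\'ag for certain solvable groups of exponential growth \cite{KV}. Our proof
of that theorem combines the Dirac approximation of the Harper operator near
$q=-1$ \cite{HS}, the stability of chiral zero modes \cite{AC}, and approximate
solutions in the manner of H\"ormander \cite{Ho}. The form of \eqref{eq.half}
is familiar from one-dimensional chains with random conductances \cite{ABSO}.

\section{Spectral measures of group ring elements}
\label{sec.spectral}

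\subsection{Comparison of spectral measures}
\label{sub.compare}

Let $\BC[\Ga]$ act on $\ell^2(\Ga)$ by $(g\psi)(h)=\psi(hg)$. The von Neumann
algebra generated by these operators commutes with left translations, and
$\tau(T)=\langle T\delta_1,\delta_1\rangle$ is a faithful normal trace on it.
For self-adjoint $T$ in this algebra, $\nu_T(I)$ is the trace of the spectral
projection $1_I(T)$. The \emph{rank} $\rk T$ is the trace of the projection
onto the closure of the range of $T$. It satisfies
$\rk(T+T')\le\rk T+\rk T'$ and $\rk(TT')\le\min(\rk T,\rk T')$. See
\cite[Ch.1--2]{Lu} for this background.

\begin{lemma}
\label{lem.compare}
For self-adjoint $T,T'$ and real $s,s'$ we have
\begin{equation}
\label{eq.weyl}
\nu_{T+T'}(s+s',\infty)\le\nu_T(s,\infty)+\nu_{T'}(s',\infty).
\end{equation}
In particular:
\begin{itemize}
\item[(a)] if $T\le T'$, then $\nu_{T'}(-\infty,s]\le\nu_T(-\infty,s]$,
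\item[(b)] $|\nu_T(-\infty,s]-\nu_{T'}(-\infty,s]|\le\rk(T-T')$.
\end{itemize}
\end{lemma}

\begin{proof}
The ranges of $1_{(s+s',\infty)}(T+T')$, $1_{(-\infty,s]}(T)$ and
$1_{(-\infty,s']}(T')$ have no nonzero vector in common. Hence the traces of
these three projections add up to at most $2$, which is \eqref{eq.weyl}. For
(a) and (b), apply \eqref{eq.weyl} with $s'=0$ to the sums $T'+(T-T')$ and
$T+(T'-T)$.
\end{proof}

\subsection{Absence of atoms}
\label{sub.atoms}

The next lemma is due to Elek \cite{El}. We include the short proof.

\begin{lemma}
\label{lem.atom}
Let $\Ga$ be amenable. If $T\in\BC[\Ga]$ annihilates no nonzero finitely
supported function, then $T$ is injective on $\ell^2(\Ga)$. This applies to
every $T\ne0$ when $\Ga$ is torsion-free nilpotent.
\end{lemma}

\begin{proof}
Let $S$ be the support of $T$ and $P$ the projection onto $\ker T$. For a
finite set $\Phi\subset\Ga$, let
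$\partial\Phi=\{h\in\Phi : hS^{-1}S\not\subset\Phi\}$. If $\psi\in\ker T$
vanishes on $\partial\Phi$, then $T(1_\Phi\psi)=0$, so $\psi$ vanishes on
$\Phi$. Therefore
\[
|\Phi|\,\tau(P)=\operatorname{Tr}(1_\Phi P1_\Phi)\le\dim(1_\Phi\ker T)
\le|\partial\Phi|.
\]
Taking F{\o}lner sets gives $P=0$. A torsion-free nilpotent group is orderable,
so its group ring has no zero divisors.
\end{proof}

\subsection{Integrality}
\label{sub.integrality}

\begin{proof}[Proof of Theorem \ref{thm.nilsson}]
(a) The numbers $\tau(\mu^n)$ are integers of size at most $\|\mu\|_1^n$, so
$C_\mu$ is a $G$-function. The Stieltjes transform
\[
g(\lambda)=\int\frac{d\nu_\mu(t)}{\lambda-t}
\]
is holomorphic outside a compact real interval, and equals
$\lambda^{-1}C_\mu(1/\lambda)$ for large $\lambda$. By Theorem \ref{thm.G} at
$z=\infty$, it satisfies a linear differential equation with at worst a regular
singularity at $\lambda=0$, with rational exponents. Choose $E_0>0$ such that
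this equation has no singularity with $0<|\lambda|<E_0$.

Let $I$ be $(0,E_0)$ or $(-E_0,0)$. The restrictions $g_+$ and $g_-$ of $g$ to
the upper and lower half-planes continue analytically across $I$. By Stieltjes
inversion, $\nu_\mu$ has density $(g_--g_+)/(2\pi i)$ on $I$. This density is a
solution of the differential equation. So it is either zero, or asymptotic as
$t\to0$ to
\[
c\,|t|^{\alpha-1}\bigl|\log|t|\bigr|^\beta,\qquad
c>0,\quad\alpha\in\BQ,\quad\beta\in\BN.
\]
Since $\nu_\mu$ is finite, $\alpha>0$. Integrating and adding the contributions
of the two intervals proves (a).

(b) We may assume that $\xi_1\ne0$. Multiplying $\xi_1$ on the left by a group
element does not change $Q$, so we may also assume that its support contains
$1$. Let $S$ be a finite symmetric subset that generates $\Ga$, and put
\begin{equation}
\label{eq.sandwich}
\ga=|S|+1+\sum_{s\in S}s,\qquad \mu=\sum_{i=1}^k\xi_i^*\ga\,\xi_i.
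\end{equation}
Then $\mu\in\BN[\Ga]$ is self-adjoint and its support contains $S$, so it is a
generating multiset. With $c=2|S|+1$ we have $1\le\ga\le c$ as operators, hence
$Q\le\mu\le cQ$. Thus $Q$ and $\mu$ have the same kernel, and Lemma
\ref{lem.compare}(a) gives
\[
N_\mu(E)\le N_Q(E)\le N_\mu(cE).
\]
By (a), $N_\mu$ is of Nilsson type, and therefore so is $N_Q$.
\end{proof}

\section{Proof of the remaining theorems}
\label{sec.proofs}

\subsection{Approximate zero modes near a root of unity}
\label{sub.zero}

This subsection contains the proof of Theorem \ref{thm.zero}. We construct
functions on $\Ga$, depending on a small parameter $\ve>0$, such that
\begin{itemize}
\item[(a)] $\mu$ annihilates them up to any prescribed power of $\ve$,
\item[(b)] their $\ell^1$-norm is bounded by one fixed power of $1/\ve$.
\end{itemize}
They come from perturbing a representation in which the central generator of
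each factor of $H^r$ acts by $q=-1$.

We first reduce to the torsion-free case. The torsion subgroup $\Ga_0$ of $\Ga$
is finite and normal, and maps trivially to $H^r$. Let $\bar\mu$ be the image
of $\mu$ in $\BN[\Ga/\Ga_0]$. The average of the elements of $\Ga_0$ is a
central projection, and compressing by it gives
$\nu_\mu\ge|\Ga_0|^{-1}\nu_{\bar\mu}$. So we may assume that $\Ga$ is
torsion-free. Then $\Ga$ is a subgroup of $\UT(n,\BZ)$ for some $n$; see
\cite{Se}.

We use two kinds of coordinates on $\Ga$. For the first kind, let $a_j(g)$,
$b_j(g)$, $c_j(g)$ be the entries in positions $(1,2)$, $(2,3)$, $(1,3)$ of the
image of $g$ in the $j$-th factor of $H^r$. In these coordinates,
\begin{equation}
\label{eq.heis}
(a,b,c)\,x^{\pm1}=(a\pm1,b,c),\qquad (a,b,c)\,y^{\pm1}=(a,b\pm1,c\pm a).
\end{equation}
For the second kind, view $g$ as a matrix $(g_{uv})\in\UT(n,\BZ)$ and put
$g_\ve=(\ve^{2(v-u)}g_{uv})\in\UT(n,\BR)$. The map $g\mapsto g_\ve$ is a
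homomorphism. For fixed $g$, the matrix $g_\ve$ is a polynomial in $\ve$ of the
form $I+O(\ve^2)$. For $U\in\UT(n,\BR)$, let $|U|^2=\sum_{u<v}U_{uv}^2$.
Summing over all integer matrices gives
\begin{equation}
\label{eq.volume}
\sum_{g\in\Ga}e^{-|g_\ve|^2/2}=O(\ve^{-K}),\qquad K=\sum_{u<v}2(v-u).
\end{equation}

The unitary matrices
\[
\rho(x)=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\rho(y)=\begin{pmatrix}0&-i\\-i&0\end{pmatrix}
\]
anticommute, so they define a representation of $H$ in which $[x,y]$ acts by
$-1$. The tensor product of $r$ copies is a representation of $H^r$, hence of
$\Ga$, on $W=(\BC^2)^{\otimes r}$. We denote it again by $\rho$. Let
$J=\operatorname{diag}(-1,1)^{\otimes r}$. For every $i$ we have
\begin{equation}
\label{eq.chiral}
\rho(s_i^{-1})=-\rho(s_i),\qquad J\rho(s_i)=-\rho(s_i)J.
\end{equation}

Fix positive numbers $\kappa_1,\dots,\kappa_r$, to be chosen below. To a
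function $f:\BR^r\times\UT(n,\BR)\to W$ we associate the function
$\Psi_f:\Ga\to W$ given by
\begin{equation}
\label{eq.ansatz}
\Psi_f(g)=\exp\Bigl(i\ve^2\sum_j\kappa_jc_j(g)\Bigr)\,\rho(g)\,
f\bigl(\ve a_1(g),\dots,\ve a_r(g),\,g_\ve\bigr).
\end{equation}
Equations \eqref{eq.heis} and \eqref{eq.chiral} give $\mu\Psi_f=\Psi_{L(\ve)f}$,
where
\begin{align*}
(L(\ve)f)(X,U)={}&\sum_j\sum_{s\mapsto x_j}\rho(x_j)
\bigl(f(X+\ve e_j,Us_\ve)-f(X-\ve e_j,Us_\ve^{-1})\bigr)\\
&+\sum_j\sum_{s\mapsto y_j}\rho(y_j)
\bigl(e^{i\ve\kappa_jX_j}f(X,Us_\ve)-e^{-i\ve\kappa_jX_j}f(X,Us_\ve^{-1})\bigr).
\end{align*}
Here $s$ runs over the list $s_1,\dots,s_k$, and $e_1,\dots,e_r$ is the
standard basis of $\BR^r$.

Since $L(0)=0$, the Taylor series of $L(\ve)$ has the form
$\sum_{l\ge1}\ve^lL_l$. Each $L_l$ is a differential operator in $(X,U)$ with
polynomial coefficients, and it anticommutes with $J$. Let $m_j\ge1$ and
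$n_j\ge1$ be the numbers of generators that map to $x_j$ and to $y_j$. Since
$s_\ve=I+O(\ve^2)$, the variable $U$ does not appear in $L_1$. Explicitly,
\[
L_1=2\sum_{j=1}^rD_j,\qquad
D_j=\begin{pmatrix}0&B_j\\B_j^*&0\end{pmatrix},\qquad
B_j=m_j\frac{\partial}{\partial X_j}+n_j\kappa_jX_j,\qquad
B_j^*=-m_j\frac{\partial}{\partial X_j}+n_j\kappa_jX_j,
\]
where the matrix $D_j$ acts on the $j$-th factor of $W$. We have
$[B_j,B_j^*]=\omega_j^2$ with $\omega_j=(2m_jn_j\kappa_j)^{1/2}$. Choose the
$\kappa_j$ so that $\omega_1,\dots,\omega_r$ are linearly independent over the
algebraic numbers, for instance $\omega_j=\pi^j$.

Let $V$ be the space of $W$-valued polynomials in $(X,U)$ multiplied by the
Gaussian
\[
\mathcal G=\exp\Bigl(-\sum_j\frac{n_j\kappa_j}{2m_j}X_j^2-|U|^2\Bigr).
\]
Let $V_+$ and $V_-$ be the eigenspaces of $J$ in $V$ for the eigenvalues $1$
and $-1$. Every $L_l$ maps $V_\pm$ to $V_\mp$. Put
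$v_0=(0,1)^{\otimes r}\in W$ and $f_0=\mathcal G\,v_0\in V_+$.

\begin{lemma}
\label{lem.onto}
We have $L_1f_0=0$, and $L_1:V_+\to V_-$ is surjective.
\end{lemma}

\begin{proof}
Fix $j$, and let $h_0,h_1,\dots$ be the Hermite functions of $X_j$, normalized
so that $B_jh_0=0$, $B_jh_l=\omega_j\sqrt l\,h_{l-1}$ and
$B_j^*h_{l-1}=\omega_j\sqrt l\,h_l$. They form a basis of the polynomial
multiples of $h_0$. The vectors $(0,h_0)$ and $(\pm h_{l-1},h_l)$ for $l\ge1$
are eigenvectors of $D_j$, with eigenvalues $0$ and $\pm\omega_j\sqrt l$.

Taking tensor products over $j$, and multiplying by monomials in $U$ and by
$e^{-|U|^2}$, we obtain an algebraic basis of $V$ that consists of eigenvectors
of $L_1$. The eigenvalues are $2\sum_j\pm\omega_j\sqrt{l_j}$ with $l_j\in\BN$.
By the choice of the $\omega_j$, such a sum vanishes only if all $l_j$ are
zero. Hence $\ker L_1=\BC[U]f_0\subset V_+$. It follows that $L_1^2$ is
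diagonalizable and injective on its invariant subspace $V_-$, and thus
bijective there. So $V_-=L_1(L_1V_-)\subset L_1V_+$.
\end{proof}

Fix an integer $M>K$. By Lemma \ref{lem.onto}, we can choose successively
$f_1,\dots,f_{M-1}\in V_+$ with
\[
L_1f_l=-L_2f_{l-1}-L_3f_{l-2}-\dots-L_{l+1}f_0,
\]
because the right hand side lies in $V_-$. Let $f=\sum_{l<M}\ve^lf_l$. The
Taylor series of $L(\ve)f$ in $\ve$ vanishes up to and including order $M$.
Every $\ve$-derivative of $L(\ve)f$ is a finite sum of polynomials times phases
times values of $\mathcal G$ at the shifted points. For small $\ve$ we have
$|Us_\ve^{\pm1}|^2\ge\frac34|U|^2-1$. Taylor's formula therefore gives,
uniformly in $(X,U)$,
\[
|f(X,U)|=O\bigl(e^{-|U|^2/2}\bigr),\qquad
|(L(\ve)f)(X,U)|=O\bigl(\ve^{M+1}e^{-|U|^2/2}\bigr).
\]
The implied constants may depend on $M$. By \eqref{eq.volume}, the scalar
function $\psi=\langle\Psi_f,v_0\rangle$ on $\Ga$ satisfies
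\[
\psi(1)=1+O(\ve),\qquad\|\psi\|_1=O(\ve^{-K}),\qquad
\|\mu\psi\|_2\le\|\mu\psi\|_1=O(\ve^{M+1-K}).
\]

Now put $E=\ve^{M-K}$ and $P=1_{[-E,E]}(\mu)$. Then
$\|(1-P)\psi\|_2\le\|\mu\psi\|_2/E=O(\ve)$. Since $P$ commutes with left
translations, $\|P\delta_g\|_2^2=\tau(P)$ for every $g\in\Ga$. For small $\ve$
we obtain
\[
\tfrac12\le\|P\psi\|_2\le\|\psi\|_1\,\tau(P)^{1/2}.
\]
By Lemma \ref{lem.atom}, $\nu_\mu$ has no atom at $0$. Hence
\[
N_\mu(E)=\tau(P)\ge c_M\,\ve^{2K}=c_M\,E^{2K/(M-K)}
\]
for some $c_M>0$ and all small $E$. The number $K$ does not depend on $M$, and
$M$ is arbitrary. Theorem \ref{thm.zero} follows. \qed

\subsection{Amenable subgroups of superpolynomial growth}
\label{sub.infinite}

\begin{proof}[Proof of Theorem \ref{thm.infinite}]
Replace $\La$ by the preimage of a subgroup of prime order $p$ in a finite
quotient. Then there is a surjection $\chi:\La\to\BZ/p\BZ$, and $\La$ is
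generated by elements $t_1,\dots,t_k$ with $\chi(t_i)=1$. Put
\[
t=\frac{t_1+\dots+t_k}{k},\qquad
\xi=k^{p-1}(1+t+\dots+t^{p-1})\in\BN[\La],\qquad Q=\xi^*\xi.
\]

Let $\La'$ be the subgroup generated by the support of $t^p$. It contains every
positive word $u$ in the $t_i$ whose length is divisible by $p$. The identities
\[
t_iut_i^{-1}=(t_iut_i^{p-1})t_i^{-p},\qquad
t_i^{-1}ut_i=t_i^{-p}(t_i^{p-1}ut_i),\qquad
t_it_j^{-1}=(t_it_j^{p-1})t_j^{-p}
\]
show that $\La'$ is normal of index at most $p$. So $\La'$ is not virtually
nilpotent, and $P=(t^p+(t^*)^p)/2$ is a symmetric probability measure whose
support generates it. By theorems of Gromov and Varopoulos, the return
probabilities $\tau(P^{2n})$ on such a group decay faster than every power of
$n$; see \cite[Ch.III]{Wo} and \cite[Sec.4]{BM}. For $0<s<1$ we have
$(1-s)^{2n}\nu_{1-P}[0,s]\le\tau(P^{2n})$. Taking $n=\lfloor1/s\rfloor$ shows
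that $\nu_{1-P}[0,s]=O(s^\alpha)$ for every $\alpha>0$.

Since $1-t^p=k^{1-p}(1-t)\xi$ and $\|1-t\|\le2$, for every $E>0$ we have
\[
\langle(1-P)\psi,\psi\rangle=\operatorname{Re}\langle(1-t^p)\psi,\psi\rangle
\le2\|\xi\psi\|\,\|\psi\|
\le E^{1/2}\|\psi\|^2+E^{-1/2}\langle Q\psi,\psi\rangle.
\]
Lemma \ref{lem.compare}(a) gives $\nu_Q[0,E]\le\nu_{1-P}[0,2E^{1/2}]$. This
proves the upper bound, and shows that $\nu_Q$ has no atom at $0$.

Let $\zeta=e^{2\pi i/p}$, and let $\psi_n=|\Phi_n|^{-1/2}\zeta^{\chi}1_{\Phi_n}$
for a right F{\o}lner sequence $(\Phi_n)$. These are unit vectors with
$\|t\psi_n-\zeta\psi_n\|\to0$, so $\|\xi\psi_n\|\to0$. Thus $0$ lies in the
spectrum of $Q$. Since $\tau$ is faithful, $N_Q(E)=\nu_Q[0,E]>0$ for all $E>0$.
\end{proof}

\subsection{A fractional power of the logarithm}
\label{sub.half}

The idea behind Theorem \ref{thm.half} is a law of large numbers. Write
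\[
Q=B^*\Delta B,\qquad B=1+w,\qquad\Delta=4+a+a^{-1}+b+b^{-1}.
\]
In the inverse of $Q$, we will replace $\Delta^{-1}$ by its truncated mean.
This mean diverges logarithmically because $A$ has rank two.

\begin{proof}[Proof of Theorem \ref{thm.half}]
By \eqref{eq.indep}, $w$ has infinite order, so its spectral distribution is
uniform on the unit circle. The distribution of $\Delta$ is that of
$4+2\cos\theta_1+2\cos\theta_2$ on the torus. Thus $B$, $\Delta$ and $Q$ are
injective, and as $s\to0^+$,
\begin{equation}
\label{eq.small}
\nu_{|B|}[0,s]\sim\frac s\pi,\qquad\nu_\Delta[0,s]\sim\frac s{4\pi}.
\end{equation}

Put $\delta=E^{1/2}$. Let $\Delta_\delta=\max(\Delta,\delta)$. Let $B_\delta$
be the function of $w$ that equals $1+w$ where $|1+w|>\delta$ and equals
$\delta$ elsewhere. Both operators are invertible. By \eqref{eq.small}, they
differ from $\Delta$ and $B$ by operators of rank $O(\delta)$. So
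$Q_\delta=B_\delta^*\Delta_\delta B_\delta$ differs from $Q$ by an operator of
rank $O(\delta)$, and Lemma \ref{lem.compare}(b) gives
\begin{equation}
\label{eq.inverse}
N_Q(E)=\nu_{Q_\delta^{-1}}[1/E,\infty)+O(E^{1/2}).
\end{equation}

Write $\Delta_\delta^{-1}=m+Y$ with $m\in\BR$ and $\tau(Y)=0$, and put
$Z=|B_\delta|^{-2}=\max(|B|,\delta)^{-2}$. Then
\[
Q_\delta^{-1}=mZ+R,\qquad R=B_\delta^{-1}Y(B_\delta^*)^{-1}.
\]
Integration by parts against \eqref{eq.small} gives
\begin{equation}
\label{eq.moments}
m\sim\frac{|\log\delta|}{4\pi}=\frac{|\log E|}{8\pi},\qquad
\tau(Y^2)=O(\delta^{-1}),\qquad\tau(Z)=O(\delta^{-1}).
\end{equation}

Condition \eqref{eq.indep} says that
$\tau(g\,w^kg'w^l)=\tau(gg')\,\tau(w^k)\,\tau(w^l)$ for all
$g,g'\in A\setminus\{1\}$ and all $k,l\in\BZ$. The operator $Y$ is a continuous
function of $\Delta$ of trace zero, so it is a norm limit of linear
combinations of elements of $A\setminus\{1\}$. Similarly, $Z$ is a norm limit
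of Laurent polynomials in $w$. Therefore
\[
\tau(R^2)=\tau(YZYZ)=\tau(Y^2)\,\tau(Z)^2=O(\delta^{-3}).
\]
Fix $\eta\in(0,1/2)$. Chebyshev's inequality gives
\[
\nu_{\pm R}(\eta/E,\infty)\le\eta^{-2}E^2\,\tau(R^2)=O(E^{1/2}).
\]
Apply \eqref{eq.weyl} to $mZ=Q_\delta^{-1}-R$ and to $Q_\delta^{-1}=mZ+R$.
Together with \eqref{eq.inverse}, this yields
\[
\nu_{mZ}\Bigl(\frac{1+\eta}E,\infty\Bigr)-O(E^{1/2})\le N_Q(E)\le
\nu_{mZ}\Bigl(\frac{1-2\eta}E,\infty\Bigr)+O(E^{1/2}).
\]
For fixed $c>0$, the number $(mE/c)^{1/2}$ tends to $0$ and eventually exceeds
$\delta$, because $m\to\infty$. By \eqref{eq.small} and \eqref{eq.moments},
\[
\nu_{mZ}(c/E,\infty)=\nu_{|B|}\bigl[0,(mE/c)^{1/2}\bigr)
\sim\left(\frac{E\,|\log E|}{8\pi^3c}\right)^{1/2}.
\]
This dominates the errors $O(E^{1/2})$. Letting $\eta\to0$ gives
\eqref{eq.half}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.forbidden}}
\label{sub.forbidden}

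In each case we exhibit an element $Q$ that contradicts Theorem
\ref{thm.nilsson}(b).

(a) Take $Q=\sigma^*\sigma$ with $\sigma=x+x^{-1}+y+y^{-1}$. Then
$N_Q(E)=N_\sigma(E^{1/2})$, which is not of Nilsson type by Theorem
\ref{thm.zero}.

(b) Take $Q=\xi^*\xi$ as in Theorem \ref{thm.infinite}.

(c) The element $Q$ of Theorem \ref{thm.half} equals
$\xi_1^*\xi_1+\xi_2^*\xi_2$ with $\xi_1=(1+a)(1+w)$ and $\xi_2=(1+b)(1+w)$, and
\eqref{eq.half} is not of Nilsson type. So it suffices to find $A$ and $w$ that
satisfy \eqref{eq.indep}. In $\BZ^2*\BZ$, take the first factor and a generator
of the second.

In $F_2\times F_2=\langle a,c\rangle\times\langle b,d\rangle$, take
$A=\langle a,b\rangle$ and $w=cd$. Suppose that $g\,w^kg'w^l=1$ with
$g=a^ib^j$, $g'\in A$ and $(k,l)\ne(0,0)$. Abelianizing gives $g'=g^{-1}$ and
$l=-k\ne0$. Then $a^i$ commutes with $c^k$ and $b^j$ commutes with $d^k$, so
$g=1$.

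(d) Let $\La$ be a group with a non-elementary acylindrical action on a
hyperbolic space with base point $o$, and let $A\cong\BZ^2$ be a subgroup. We
use the following standard facts.
\begin{itemize}
\item A subgroup of $\La$ has bounded orbits, or is virtually cyclic, or
contains $F_2$. Moreover, $\La$ has a loxodromic element $u$. See
\cite[Thm.1.1]{Os}.
\item The element $u$ lies in a maximal virtually cyclic subgroup $\La_u$,
which is geometrically separated. This means that for every $r$ there is $D$
such that, for $g\notin\La_u$, the set of points of $\La_uo$ within distance
$r$ of $g\La_uo$ has diameter at most $D$. See
\cite[Lem.6.5 and the proof of Thm.6.8]{DGO}.
\end{itemize}
By the first fact, the orbit $Ao$ has finite diameter $r_0$. Every element of
infinite order in $\La_u$ is loxodromic, so $A\cap\La_u=\{1\}$.

Suppose that $g\,u^kg'u^l=1$ with $g,g'\in A\setminus\{1\}$. Then $go$ is
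within $r_0$ of $o$, and $gu^ko$ is within $r_0$ of $gu^kg'o=u^{-l}o$. Consider
the quasi-geodesic from $o$ to $u^{-l}o$ in $\langle u\rangle o$, and the
quasi-geodesic from $go$ to $gu^ko$ in $g\langle u\rangle o$. By the Morse
lemma, their Hausdorff distance is at most a constant $r$ that does not depend
on $g,g',k,l$. The second fact gives $d(o,u^{-l}o)\le D$, and hence
$d(o,u^ko)\le D+2r_0$. So $|k|$ and $|l|$ are bounded by a constant, and every
sufficiently large power $w$ of $u$ satisfies \eqref{eq.indep}. \qed

\subsection{Proof of Theorem \ref{thm.amenable}}
\label{sub.sets}

Virtually abelian groups have holonomic cogrowth series by \cite{Bi}. If $\Ga$
is amenable and not virtually nilpotent, no generating set has a holonomic
cogrowth series, by \cite[Thm.1.1]{BM}. So assume that $\Ga$ is virtually
nilpotent and not virtually abelian. Theorem \ref{thm.forbidden}(a) provides a
non-holonomic multiset, and our task is to remove the multiplicities.

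Let $\La$ be a torsion-free nilpotent normal subgroup of finite index. It is
not abelian. Choose a non-central element $y$ of its second center, and an
element $x\in\La$ that does not commute with $y$. Then $[x,y]$ is central of
infinite order, so $\langle x,y\rangle\cong H$. Put
\[
S=\{x^{\pm1},y^{\pm1}\},\qquad\sigma=x+x^{-1}+y+y^{-1}.
\]
We will find a generating set of the form $\sigma\ga\sigma$, with $\ga$
injective on $\ell^2(\Ga)$.

Fix representatives $r_1,\dots,r_m$ of the cosets of $\La$. Mal'cev coordinates
identify each coset $\La r_i$ with $\BZ^h$, where $h$ is the Hirsch length. The
group operations are given by polynomials on each coset; see \cite{Se}. Call a
subset of $\Ga$ \emph{thin} if, on each coset, it lies in the zero set of a
nonzero polynomial. Finite sets are thin, and so are translates and finite
unions of thin sets. No coset of $\La$ is thin.

\begin{lemma}
\label{lem.thin}
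For $g$ outside a thin set, the $32$ products $s\,g^{\pm1}s'$ with $s,s'\in S$
are distinct.
\end{lemma}

\begin{proof}
A coincidence implies one of finitely many equations
\[
g^{-1}ug=u'\quad(u\ne1),\qquad\text{or}\qquad gug=u',
\]
with $u,u'\in S^2$. On each coset of $\La$, these are polynomial conditions on
$g$. So the solution set of each equation is thin unless it contains a whole
coset.

If the first equation holds on a coset, then $u$ commutes with $\La$. This is
false, because no element of $S^2\setminus\{1\}$ is central in $H$. If the
second holds on a coset, then $(gu)^2$ is constant there. So there is
$v\in\Ga$ with $(nv)^2=v^2$ for all $n\in\La$. This says that
$vnv^{-1}=n^{-1}$ for all $n\in\La$, which is impossible because $\La$ is not
abelian.
\end{proof}

Call $SgS\cup Sg^{-1}S$ the \emph{block} of $g$. We choose $g_1,g_2,\dots$
successively, so that their blocks have $32$ elements each, avoid $1$ and are
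pairwise disjoint. By Lemma \ref{lem.thin}, these conditions exclude only a
thin set at each step.

Let $\Ga_k$ be the subgroup generated by the first $k$ blocks. If
$\Ga_k\ne\Ga$, then $\Ga\setminus\Ga_k$ is not thin, since two of its
translates cover $\Ga$. In that case we choose $g_{k+1}$ so that moreover
$xg_{k+1}x\notin\Ga_k$, and then $\Ga_{k+1}\ne\Ga_k$. Subgroups of $\Ga$
satisfy the ascending chain condition, so $\Ga_k=\Ga$ for some $k$.

We add one more block to obtain injectivity. Fix a nonzero homomorphism
$\phi:\La\to\BZ$, and extend it to a function on $\Ga$ by
$\phi(nr_i)=\phi(n)$. There is a constant $c$ such that
\[
|\phi(g\,g_j^{\pm1})-\phi(g)|\le c\qquad\text{for all $g\in\Ga$ and $j\le k$.}
\]
For $g\in\La r_i$ and $n\in\La$ we have $\phi(gn)=\phi(g)+\phi_i(n)$, where
$\phi_i(n)=\phi(r_inr_i^{-1})$. Each $\phi_i$ is a nonzero homomorphism, hence
a nonzero linear form in the Mal'cev coordinates, and its level sets are thin.
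So we can choose $g_{k+1}\in\La$, subject to the conditions on blocks, such
that $|\phi_i(g_{k+1})|>c$ for all $i$. Put
\[
\ga=\sum_{j=1}^{k+1}(g_j+g_j^{-1}),\qquad\mu=\sigma\ga\sigma.
\]
By construction, $\mu$ is a generating set.

Let $\psi\ne0$ be finitely supported, and let $g_0$ maximize $\phi$ on its
support. Choose $n\in\{g_{k+1},g_{k+1}^{-1}\}$ with
$\phi(g_0n)>\phi(g_0)+c$. The points $g_0n^2$ and $g_0ng_j^{\pm1}$ for $j\le k$
then lie outside the support of $\psi$. Hence $(\ga\psi)(g_0n)=\psi(g_0)\ne0$.
By Lemma \ref{lem.atom}, $\ga$ is injective. The same lemma, applied to $H$,
shows that $\nu_\sigma$ has no atom at $0$, so $\sigma$ is injective too. Thus
$\mu$ is injective.

Finally, $\mu^2\le c'^2\sigma^2$ with $c'=\|\sigma\ga\|$, so Lemma
\ref{lem.compare}(a) gives $N_\mu(E)\ge N_\sigma(E/c')$. By Theorem
\ref{thm.zero}, $N_\mu$ is not of Nilsson type. By Theorem
\ref{thm.nilsson}(a), $C_\mu$ is not holonomic. \qed

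\subsection{Proof of Theorem \ref{thm.main}}
\label{sub.main}

If $\Ga$ contains $F_m\times\BZ^n$ with finite index, it has holonomic cogrowth
by Bishop's theorem \cite{Bi}. Multiplicities cause no difficulty here. Using
coset representatives, $\mu$ becomes a matrix over
$\BN[t_1^{\pm1},\dots,t_n^{\pm1}][F_m]$. The generating series of the walks
that return to the trivial coset and to the identity of $F_m$ is algebraic over
$\BQ(t,z)$, by the Chomsky--Sch\"utzenberger theorem. The series $C_\mu$ is its
constant term in $t$, and is holonomic by \cite{Li}.

For the converse, assume that $\Ga$ has holonomic cogrowth. We treat the four
classes in turn.
\begin{itemize}
\item[(a)] If $\Ga$ is amenable, it is virtually abelian by Theorem
\ref{thm.amenable}.

\item[(b)] Let $\Ga$ be an Artin group with labels
$m_{st}\in\{2,3,\dots,\infty\}$. By \cite{CP}, the squares of the standard
generators generate the right-angled Artin group whose defining relations are
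$[s^2,t^2]=1$ for $m_{st}=2$. By Theorem \ref{thm.forbidden}(c), this subgroup
contains neither $\BZ^2*\BZ$ nor $F_2\times F_2$. The first exclusion shows
that ``$s=t$ or $m_{st}\ne2$'' is an equivalence relation on the generators.
The second shows that at most one class has more than one element. So
$\Ga=\Ga'\times\BZ^n$, where $\Ga'$ is an Artin group with all labels at least
$3$.

If $\Ga'$ has no finite label, it is free. If it has two generators and a
finite label, it is virtually $F_m\times\BZ$. In the remaining case, it
contains $\BZ^2$, and it is an irreducible two-dimensional Artin group of rank
at least $3$. Such groups are acylindrically hyperbolic \cite{Va}, which
contradicts Theorem \ref{thm.forbidden}(d).

\item[(c)] The group of a torus knot, including the unknot, is virtually
$F_m\times\BZ$. The exterior of any other knot is not Seifert fibered, and its
group is acylindrically hyperbolic \cite{MO}. This group contains the
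peripheral $\BZ^2$, so Theorem \ref{thm.forbidden}(d) excludes it.

\item[(d)] Consider a surface of genus $g$ with $p$ punctures. If
$3g-3+p\le1$, its mapping class group is finite or virtually free. Otherwise,
the group acts acylindrically and non-elementarily on the curve graph
\cite{Bw}, and it contains a copy of $\BZ^2$ generated by two Dehn twists. So
Theorem \ref{thm.forbidden}(d) excludes it. \qed
\end{itemize}

\section{Examples}
\label{sec.examples}

\subsection{Nilpotent groups with their standard generators}
\label{sub.ex.nilpotent}

\begin{proof}[Proof of Corollary \ref{cor.standard}]
By Theorems \ref{thm.nilsson}(a) and \ref{thm.zero}, in cases (a)--(c) it is
enough to give a suitable homomorphism to $H^r$.

(a) Let $\Ga^{(1)}=\Ga$ and $\Ga^{(i+1)}=[\Ga,\Ga^{(i)}]$. The generating pair
defines a surjection $H\to\Ga/\Ga^{(3)}$. If its kernel is nontrivial, then the
kernel meets the center of $H$, so $\Ga^{(2)}/\Ga^{(3)}$ is finite. Then
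$\Ga^{(2)}$ is finite and $\Ga$ is virtually abelian, which we have excluded.
Hence $\Ga/\Ga^{(3)}\cong H$, and the generators map to $x$ and $y$.

(b) Send one element of the basis to $x$ and all the others to $y$.

(c) Divide $\{1,\dots,m-1\}$ into $r$ intervals with two or three elements
each. For an interval $\{i,\dots,j\}$, the diagonal block with rows and columns
$i,\dots,j+1$ defines a homomorphism to $H$ or to $\UT(4,\BZ)$. It kills the
generators whose index lies outside the interval. In the second case, compose
it with the map $\UT(4,\BZ)\to H$ given by
\[
(u_{ij})\longmapsto(a,b,c)
=(u_{12}+u_{34},\ u_{23},\ u_{13}+u_{23}u_{34}-u_{24}).
\]
Right multiplication by the three generators of $\UT(4,\BZ)$ changes $(a,b,c)$
as right multiplication by $x$, $y$ and $x$ does in \eqref{eq.heis}. So this
map is a homomorphism that sends the generators to $x,y,x$. The product over
the $r$ intervals is the required homomorphism.

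(d) Fourier transform along the center of $H$ gives
$\nu_\sigma=\int\nu_q\,dq$. Here $\nu_q$ is the spectral measure of $\sigma$ in
the twisted group algebra of $\BZ^2$ with $xy=qyx$, and $dq$ is the uniform
probability measure on $|q|=1$. The Heisenberg group of dimension $2m+1$ is the
central product of $m$ copies of $H$. So its standard generating set $\mu$ has
$\nu_\mu=\int\nu_q^{*m}\,dq$, where $*$ denotes additive convolution. By Lemma
\ref{lem.atom} and Jensen's inequality,
\[
N_\mu(mE)\ge\int\bigl(\nu_q[-E,E]\bigr)^m\,dq\ge N_\sigma(E)^m.
\]
By Theorem \ref{thm.zero}, $N_\mu$ is not of Nilsson type.
\end{proof}

Diagonals of rational functions are holonomic \cite{Li}, so none of these
series is a diagonal. For the standard generators of every $\UT(m,\BZ)$ with
$m\ge3$, this confirms the expectation stated in \cite[Sec.1.1]{PS}.

\subsection{The product of two free groups}
\label{sub.ex.free}

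Let $\Ga=\langle a,c\rangle\times\langle b,d\rangle$, and let $\mu_0$ be the
sum of the four generators and their inverses. The sequence $\tau(\mu_0^n)$ is
the binomial convolution of two copies of the cogrowth sequence of $F_2$, so
$C_{\mu_0}$ is holonomic. Now put $w=cd$, $\ga=9+\mu_0$ and
\[
\mu=(1+w^{-1})\bigl((1+a^{-1})\,\ga\,(1+a)+(1+b^{-1})\,\ga\,(1+b)\bigr)(1+w).
\]
This is the generating multiset \eqref{eq.sandwich} for the element $Q$ of
Theorem \ref{thm.half}. It satisfies $N_\mu(E)\asymp(E\,|\log E|)^{1/2}$, so
$C_\mu$ is not holonomic.

\subsection{Braid groups and knot groups}
\label{sub.ex.knots}

The braid group $B_3$ contains $F_2\times\BZ$ with finite index. For $n\ge4$,
the squares of the first three standard generators of $B_n$ generate
$\BZ^2*\BZ$, by \cite{CP}. So $B_n$ has holonomic cogrowth exactly when
$n\le3$. Section \ref{sub.main} also shows that a knot group has holonomic
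cogrowth exactly when the knot is a torus knot or the unknot.

\section{Open problems}
\label{sec.open}

A word hyperbolic group contains none of the subgroups listed in Theorem
\ref{thm.forbidden}, so our obstructions say nothing about such groups.
Nevertheless, the uniform answer in Theorem \ref{thm.main} suggests the
following question.

\begin{question}
\label{que.linear}
Is every finitely generated linear group with holonomic cogrowth virtually
$F_m\times\BZ^n$?
\end{question}

The proof of Theorem \ref{thm.zero} depends on the symmetry \eqref{eq.chiral},
which keeps the approximate eigenvalue at zero to all orders in $\ve$. A
general generating set has no such symmetry, and we do not settle the strongest
form of the question in \cite{BM}.

\begin{question}
\label{que.one}
If one generating set of a virtually nilpotent group has a holonomic cogrowth
series, must the group be virtually abelian?
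\end{question}

\end{document}
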